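\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\betti}[1]{\mathrm{b_1}(#1)}
\newcommand{\form}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Walls, cosets and the hypergraph index \\ of a Coxeter system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the theorem of Dani, Naqvi, Soroko and Thomas relating the hypergraph index of a Coxeter system to divergence, thickness and relative hyperbolicity. The quadratic lower bound on divergence comes from linear algebra in the root system and a count of walls. The upper bounds come from a single lemma on chains of cosets. One implication, concerning relative hyperbolicity, uses a criterion of Caprace, on which the original proof also depends. Finally, we give a short proof of the same authors' bound on hypergraph index by the first Betti number of the Dynkin diagram, in a sharper form.
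\end{abstract}

\maketitle

\section{Introduction}

We revisit the relationship between the large-scale geometry of a Coxeter group $W$ and the \emph{hypergraph index} $h(W,S)$ of a Coxeter system $(W,S)$ with $S$ finite. This index records how many rounds of merging are needed to assemble $S$ from certain subsets which can be read off the Dynkin diagram. On the geometric side we consider Gersten's \emph{divergence}~\cite{Ger}, which measures the cost of a detour around a ball, and \emph{thickness}~\cite{BDM,BD}, which measures how a space is built from pieces whose asymptotic cones have no cut-points.

For right-angled Coxeter groups, Dani and Thomas~\cite{DT} found polynomial divergence of every degree. Levcovitz defined hypergraph index in this setting~\cite{Lev19}, and showed that it determines both the divergence and the order of thickness~\cite{Lev22}. Dani, Naqvi, Soroko and Thomas extended the definition to all Coxeter systems. Our aim is a simpler proof of their main theorem.

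\begin{thm}[Theorem~1.4 of~\cite{DNST}]\label{thm:main}
Suppose that $W$ is $1$-ended, and write $h=h(W,S)$.
\begin{enumerate}
\item The divergence of $W$ is linear exactly when $h=0$.
\item When $h=1$, the divergence of $W$ is quadratic.
\item When $h<\infty$, the group $W$ is strongly thick of order at most $h$, and its divergence is $\preceq r^{h+1}$.
\item The group $W$ is relatively hyperbolic exactly when $h=\infty$.
\end{enumerate}
\end{thm}

The lower bounds in (1) and (2) come from the next result, which we also prove.

\begin{thm}[Theorem~1.1 of~\cite{DNST}]\label{thm:quadratic}
If $(W,S)$ is irreducible, nonspherical and nonaffine, then the divergence of $W$ is $\succeq r^2$.
\end{thm}

\noindent In~\cite{DNST} this is deduced from the classification of rank one elements by Caprace and Fujiwara~\cite{CF}, together with a strengthening of a result of Kapovich and Leeb~\cite{KL} on $\mathrm{CAT}(0)$ spaces. We instead construct two disjoint walls which only finitely many walls cross simultaneously. Such pairs are known to exist: Ciobanu and Genevois obtain them from rank one elements in the proof of~\cite[Theorem~5.1]{CG}. See also the work on Morse geodesics by Cordes and Levcovitz~\cite{CL} and by Cashen, Chu and Tao~\cite{CCT}, the latter resting on Caprace's results about grids of walls. Our construction uses a Perron--Frobenius eigenvector, as in Vinberg's work~\cite{Vin}, and a linear recurrence. Its closest relatives are the constructions of universal reflection subgroups in~\cite{Edg} and~\cite[Section~6]{DHR}. The count of walls which then gives the quadratic bound follows the pattern of~\cite{BC,DT,Lev18}.

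The rest of the original proof of Theorem~\ref{thm:main} calls on results of Behrstock and Dru\c{t}u on networks and divergence~\cite{BD}, the equivalence of wideness and linear divergence~\cite{DMS}, the inductive description of thick Coxeter groups by Behrstock, Hagen, Sisto and Caprace~\cite[Appendix]{BHS}, and Sisto's theorem that relatively hyperbolic groups have exponential divergence~\cite{Sis}. We replace these by direct arguments with cosets, which also take care of a point passed over in the original induction (see Remark~\ref{rem:slabs}).

Apart from the basic facts listed in Section~\ref{sec:background}, we quote one theorem, namely Caprace's criterion for relative hyperbolicity~\cite{Cap}. It is needed only to show that $h=\infty$ implies relative hyperbolicity, a statement which includes Moussong's hyperbolicity criterion. The proof in~\cite{DNST} depends on Caprace's criterion as well, through~\cite{BHS}, and the direct use we make of it is suggested in~\cite[Section~4.1]{DNST}.

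We finish with the Betti number bound of~\cite[Theorem~1.7]{DNST}. Our proof needs no induction on the Betti number, and it yields a little more.

\begin{thm}\label{thm:betti}
Let $(W,S)$ have Dynkin diagram $\Delta$ and finite hypergraph index $h$. If $h\ge1$, then the complete bipartite graph $K_{2,h}$ is a minor of $\Delta$. In all cases $h\le\betti\Delta+1$.
\end{thm}

\subsection*{Organisation of the paper}
Section~\ref{sec:background} collects definitions and quoted facts. Theorem~\ref{thm:quadratic} is proved in Section~\ref{sec:quadratic}, Theorem~\ref{thm:main} in Section~\ref{sec:hypergraph}, and Theorem~\ref{thm:betti} in Section~\ref{sec:betti}.

\section{Background}\label{sec:background}

We identify $W$ with its Cayley graph with respect to $S$, and each coset of a special subgroup $W_T$ with the subgraph it spans. The identity is $e$, the metric is $d$, and $|w|=d(e,w)$.

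\subsection{Coxeter groups}\label{sec:coxeter}

A subset $T\subseteq S$ is called spherical, irreducible or affine when $(W_T,T)$ is. It is \emph{minimal nonspherical} if it is nonspherical and all its proper subsets are spherical; irreducible affine subsets are examples. We write $A\times B$ for the union of disjoint commuting subsets, and $A^\perp$ for the set of generators outside $A$ which commute with $A$. The following facts are classical; see~\cite[Chapters~2, 3 and~5]{AB}, \cite[Chapters~3 and~4]{Dav} and~\cite[Chapters~5 and~6]{Hum}.

Each reflection has a \emph{wall}, which divides the vertices into two \emph{half-spaces} exchanged by the reflection. We write $\partial X$ for the wall bounding a half-space $X$. Every edge is dual to exactly one wall. Geodesics are the edge paths which traverse no wall twice, so $d(x,y)$ is the number of walls separating $x$ from $y$. If $W$ is infinite, then every geodesic can be prolonged indefinitely.

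Each coset $L=gW_T$ is a convex copy of the Cayley graph of $W_T$. Every vertex $z$ has a \emph{gate} $p\in L$, which satisfies $d(z,x)=d(z,p)+d(p,x)$ for all $x\in L$. It follows that $d(z,L)$ is the number of walls separating $z$ from $L$.

Let $V$ be the geometric representation of $W$, with basis the simple roots $\alpha_s$ and invariant form $\form{\alpha_s}{\alpha_t}=-\cos(\pi/m_{st})$. For irreducible $(W,S)$, this form is positive semidefinite only in the spherical and affine cases. The coefficients of a root are all $\ge0$ or all $\le0$. Walls correspond to pairs $\pm\alpha$ of roots, with reflection $\tau_\alpha(x)=x-2\form{x}{\alpha}\alpha$. As $W$ is discrete in $\mathrm{GL}(V)$, a bounded subset of $V$ contains only finitely many roots. Two walls \emph{cross} if each half-space of one meets each half-space of the other. If the walls of $\alpha$ and $\beta$ cross, then $\tau_\alpha\tau_\beta$ has finite order and $|\form\alpha\beta|<1$.

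\subsection{Divergence and thickness}

Let $W$ be infinite. A path is \emph{$r$-avoidant} if it misses the open ball $B(e,r)$. Let $\delta(r)$ be the supremum, over $x$ and $y$ at distance $r$ from $e$, of the least length of an $r$-avoidant path from $x$ to $y$. We write $\delta_T$ for the corresponding function of $W_T$. We put $f\preceq g$ if $f(r)\le c_1g(c_2r+c_3)+c_4r+c_5$ for some constants $c_1,c_2>0$ and $c_3,c_4,c_5\ge0$. The \emph{divergence} of $W$ is the class of $\delta$ under the resulting equivalence, and it is a quasi-isometry invariant~\cite[Proposition~2.1]{Ger}. Prolonging geodesics shows that it suffices to estimate $\delta(r)$ for integers $r$.

Write $\cN_C(L)$ for the open $C$-neighbourhood of $L$, and call $L$ \emph{$D$-path connected} if any two of its points are joined by a path in $\cN_D(L)$. We take thickness as in~\cite[Section~2.2]{DNST}, which follows~\cite[Section~4]{BD}.

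\begin{definition}\label{defn:thick}
A metric space is \emph{$(C,D)$-strongly thick of order at most $0$} if none of its asymptotic cones has a cut-point. A space $Y$ is \emph{$(C,D)$-strongly thick of order at most $i+1$} if it has a family $\cL$ of subspaces, each $(C,D)$-strongly thick of order at most $i$, such that:
\begin{enumerate}
\item the sets $\cN_C(L)$ for $L\in\cL$ cover $Y$, and any two points of $L$ are joined in $\cN_C(L)$ by a $(D,D)$-quasigeodesic; and
\item if $B(x,3C)$ meets $L,L'\in\cL$, then there is a sequence $L=L_1,\dots,L_m=L'$ in $\cL$ with $m\le D$, for which each $\cN_C(L_j)\cap\cN_C(L_{j+1})$ is unbounded, is $D$-path connected and meets $B(x,D)$.
\end{enumerate}
The constants are omitted when some choice of them works.
\end{definition}

\noindent The further uniformity required of order $0$ pieces in~\cite{BD} is automatic for us, since our pieces are copies of finitely many infinite Cayley graphs.

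\subsection{Relative hyperbolicity}\label{sec:relhyp}

By \emph{relatively hyperbolic} we mean hyperbolic relative to a finite, possibly empty, family of proper subgroups. The conjugates of these subgroups are \emph{peripheral}. We use two standard properties (see~\cite[Chapters~2 and~4]{Osi}).
\begin{itemize}
\item[(P1)] Every subgroup isomorphic to $\Z^2$ lies in a peripheral subgroup.
\item[(P2)] Distinct peripheral subgroups have finite intersection, and an element which normalises an infinite subgroup of a peripheral subgroup $P$ belongs to $P$.
\end{itemize}

\begin{thm}[Caprace, Theorem~A$'$ in the erratum to~\cite{Cap}]\label{thm:caprace}
Let $\cT$ be a family of subsets of $S$. Then $W$ is hyperbolic relative to $\{W_T\mid T\in\cT\}$ provided that:
\begin{itemize}
\item[(RH1)] each irreducible affine subset of cardinality $\ge3$, and each union of two commuting irreducible nonspherical subsets, lies in a member of $\cT$;
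\item[(RH2)] distinct members of $\cT$ have spherical intersection; and
\item[(RH3)] if $J\subseteq T\in\cT$ and $J$ is irreducible and nonspherical, then $J^\perp\subseteq T$.
\end{itemize}
\end{thm}

\section{Quadratic divergence}\label{sec:quadratic}

In this section $(W,S)$ is irreducible, nonspherical and nonaffine. The idea is that only finitely many walls can cross all the walls of a spanning set of roots, and that a spanning set can be chosen whose walls are nested.

\begin{lemma}\label{lem:finite}
If $\beta_0,\dots,\beta_m$ span $V$, then only finitely many roots $\gamma$ satisfy $|\form\gamma{\beta_i}|\le1$ for all $i$.
\end{lemma}

\begin{proof}
The least eigenvalue $-\lambda$ of the Gram matrix $G=(\form{\alpha_s}{\alpha_t})$ is negative. The matrix $I-G$ is nonnegative and irreducible, so by the Perron--Frobenius theorem $-\lambda$ has an eigenvector $v=\sum v_s\alpha_s$ with all $v_s>0$. The coefficients of a root $\gamma=\sum c_s\alpha_s$ share a sign, so
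\[
|\form\gamma v|=\lambda\sum_{s\in S}v_s|c_s|.
\]
Since $v$ is a linear combination of the $\beta_i$, the roots in question form a bounded, hence finite, set.
\end{proof}

Let $\cG$ be the graph on the set of roots in which $\alpha$ and $\beta$ are adjacent when $|\form\alpha\beta|>1$. The walls of adjacent roots are distinct and do not cross.

\begin{lemma}\label{lem:connected}
The simple roots all lie in one component of $\cG$.
\end{lemma}

\begin{proof}
There are infinitely many roots, so by Lemma~\ref{lem:finite} some simple root has a neighbour. Let $\cK$ be its component. As the Dynkin diagram is connected, it suffices to show that a root $\gamma$ lies in $\cK$ whenever $\form\gamma\alpha\ne0$ for some $\alpha\in\cK$.

Choose a neighbour $\beta$ of $\alpha$, with its sign such that $b=\form\alpha\beta>1$. Define $\rho_k$ for $k\in\Z$ by
\[
\rho_0=\alpha,\qquad\rho_1=\beta,\qquad\rho_{k-1}+\rho_{k+1}=2b\rho_k.
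\]
Inductively, $\rho_{k\pm1}=-\tau_{\rho_k}(\rho_{k\mp1})$ is a root and $\form{\rho_k}{\rho_{k\pm1}}=b$. Thus every $\rho_k$ lies in $\cK$. The quantity $M=\sup_k|\form\gamma{\rho_k}|$ is positive, and the recurrence gives $2bM\le2M$. Hence $M=\infty$, and $\gamma$ is adjacent to some $\rho_k$.
\end{proof}

\begin{prop}\label{prop:pair}
There are a half-space $X$ and an element $g\in W$ such that $X\subsetneq gX$ and only finitely many walls cross both $\partial X$ and $\partial(gX)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:connected}, there is a walk $\beta_0,\dots,\beta_m$ in $\cG$ whose vertices span $V$. We adjust it so that its walls bound half-spaces $X_0\subsetneq\dots\subsetneq X_m$. Let $X_0$ be either half-space of $\beta_0$, and suppose that $X_i$ has been chosen. The walls of $\beta_i$ and $\beta_{i+1}$ do not cross, so some half-space of $\beta_{i+1}$ contains either $X_i$ or its complement. In the first case we call this half-space $X_{i+1}$. In the second case we apply $\tau_{\beta_i}$ to all of $\beta_{i+1},\dots,\beta_m$. The result is again a walk in $\cG$ with the same span, and we are now in the first case.

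Put $X=X_0$ and $g=\tau_{\beta_m}\tau_{\beta_0}$. Then $gX=\tau_{\beta_m}(W\setminus X_0)\supseteq\tau_{\beta_m}(W\setminus X_m)=X_m$. If a wall crosses $\partial X$ and $\partial(gX)$, then both of its half-spaces meet $X\subseteq X_i$ and $W\setminus gX\subseteq W\setminus X_i$, so it crosses every $\partial X_i$. By Lemma~\ref{lem:finite} there are only finitely many such walls.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
Take $X$ and $g$ from Proposition~\ref{prop:pair}. After translating $X$ and conjugating $g$, we may assume that $e\notin X$ and $s\in X$ for some $s\in S$. Put $H_k=\partial(g^kX)$ and $\ell=|g|$. The number $N$ of walls crossing both $H_k$ and $H_{k+1}$ is finite and independent of $k$.

Let $r\ge2\ell$ be an integer and let $n=\lfloor r/(2\ell)\rfloor$. The wall $H_0$ separates $e$ from $s$, and $H_n$ separates $e$ from $g^n$. Prolonging geodesics from $e$ through $s$ and through $g^n$ therefore gives vertices $x\in X$ and $y\notin g^nX$ with $|x|=|y|=r$. Consider any $r$-avoidant edge path from $x$ to $y$, and let $q_k$ be its first vertex outside $g^kX$, for $0\le k\le n$. The vertices $q_0,\dots,q_n$ occur along the path in this order.

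Both $g^k$ and $q_k$ lie outside $g^kX$ and on edges dual to $H_k$. A wall separating them thus separates these two edges, and so crosses $H_k$. There are $d(g^k,q_k)\ge r-k\ell\ge r/2$ such walls. For $k<n$, at most $N$ of them separate $g^{k+1}$ from $q_{k+1}$, and at most $\ell$ of them separate $g^k$ from $g^{k+1}$. All the others separate $q_k$ from $q_{k+1}$. Summing over $k$, we obtain
\[
\delta(r)\ge\Bigl\lfloor\frac r{2\ell}\Bigr\rfloor\Bigl(\frac r2-N-\ell\Bigr).\qedhere
\]
\end{proof}

\section{Hypergraph index}\label{sec:hypergraph}

Now let $(W,S)$ be arbitrary. In Section~\ref{sec:defn} we recall hypergraph index and find chains of cosets which follow any given path. We use them in Section~\ref{sec:induction} for the upper bounds, and prove Theorem~\ref{thm:main} in Section~\ref{sec:proof}.

\subsection{Definitions and chains of cosets}\label{sec:defn}

Say that two subsets of $S$ \emph{overlap} if their intersection is nonspherical. This makes any family of subsets into a graph, so we may speak of its components.

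\begin{definition}[Section~4.2 of~\cite{DNST}]
The family $\Omega$ of \emph{wide} subsets consists of the maximal sets among the $A\times B$ for which either $A$ and $B$ are nonspherical (\emph{product type}), or $A$ is irreducible affine with $|A|\ge3$ and $B$ is spherical, possibly empty. The family $\Psi$ of \emph{slabs} consists of the maximal sets among those $A\times K$ which lie in no wide subset and have $A$ minimal nonspherical and $K$ nonempty and spherical.

Put $\Lambda_0=\Omega\cup\Psi$. The members of $\Lambda_{i+1}$ are the sets $\bigcup_{T\in\cC}T$, where $\cC$ is a component of $\Lambda_i$. The \emph{hypergraph index} $h(W,S)$ is the least $i$ with $S\in\Lambda_i$. It is $\infty$ if there is no such $i$, or if $\Omega=\varnothing$.
\end{definition}

The first two parts of the next lemma correspond to~\cite[Lemmas~4.13 and~4.14]{DNST}.

\begin{lemma}\label{lem:level0}\leavevmode
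\begin{enumerate}
\item A member of $\Lambda_0$ not of product type has the form $A\times A^\perp$, with $A$ minimal nonspherical and $A^\perp$ spherical. All its nonspherical subsets contain $A$. Two distinct members of this kind do not overlap.
\item No slab contains a wide subset.
\item If $A$ is minimal nonspherical and $A^\perp\ne\varnothing$, then $A\times A^\perp$ lies in a member of $\Lambda_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) the member is $A\times K$, with $A$ minimal nonspherical and $K\subseteq A^\perp$ spherical. If $A^\perp$ were nonspherical, then $A\times K$ would lie properly in a wide subset, which both definitions forbid. So $A^\perp$ is spherical, and $K=A^\perp$ by maximality. A subset of $A\times A^\perp$ which omits an element of $A$ is a product of two spherical sets. Hence overlapping members of this kind have the same $A$, and are equal.

By (1), a slab $A\times A^\perp$ does not contain two disjoint nonspherical sets, and its only possible irreducible affine subset is $A$. If $A$ were affine with $|A|\ge3$, then the slab would lie in a wide subset. This gives (2). For (3), if $A\times A^\perp$ lies in no wide subset, then $A^\perp$ is spherical and $A\times A^\perp$ lies in a slab.
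\end{proof}

For the next two lemmas, fix $U\in\Lambda_{i+1}\setminus\Psi$ and a component $\cC$ of $\Lambda_i$ with union $U$. Put
\[
\cT=\cC\setminus\Psi\qquad\text{and}\qquad\cL=\{gW_T\mid g\in W_U,\ T\in\cT\}.
\]

\begin{lemma}\label{lem:family}
The family $\cT$ is nonempty and connected. For every $s\in U$ there is a $T\in\cT$ such that either $s\in T$, or $s\in A^\perp$ for some nonspherical $A\subseteq T$.
\end{lemma}

\begin{proof}
Let $A\times A^\perp$ be a slab in $\cC$. It is not the only member of $\cC$, as $U\notin\Psi$, so it has a neighbour. By Lemma~\ref{lem:level0}(1), all its neighbours belong to $\cT$ and contain $A$. They therefore overlap one another, so deleting the slabs does not disconnect $\cC$. Moreover each element of this slab lies in $A$, hence in a member of $\cT$, or else in $A^\perp$.
\end{proof}

Say that $L,L'\in\cL$ are \emph{linked at} a vertex $g$ if there are a nonspherical $A\subseteq U$ and a $t\in A^\perp\cup\{e\}$ such that
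\[
gW_A\subseteq L\qquad\text{and}\qquad gW_At\subseteq L'.
\]

\begin{lemma}\label{lem:chain}
Suppose that an edge path of length $n$ in $W_U$ starts in $L\in\cL$ and ends in $L'\in\cL$. Then there is a sequence $L=L_1,\dots,L_m=L'$ in $\cL$ with $m\le(n+1)|\cT|$, in which every term meets the path and consecutive terms are linked at a vertex of the path.
\end{lemma}

\begin{proof}
If $T,T'\in\cT$ overlap, then $gW_T$ and $gW_{T'}$ are linked at $g$. As $\cT$ is connected, any two members of $\cL$ through $g$ are thus joined by a sequence of at most $|\cT|$ cosets linked at $g$. To pass along an edge from $g$ to $gs$, take the $T$ which Lemma~\ref{lem:family} provides for $s$. Then $gW_T$ and $gsW_T$ are linked at $g$, with $t=e$ if $s\in T$ and $t=s$ otherwise. Now concatenate these sequences.
\end{proof}

\subsection{Upper bounds}\label{sec:induction}

Part (1) below is obtained by the chaining idea of~\cite[Section~4]{BD}. Here gates make the estimate immediate.

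\begin{prop}\label{prop:induction}
Let $U\in\Lambda_i\setminus\Psi$. Then:
\begin{enumerate}
\item there is a constant $c$ with $\delta_U(r)\le cr^{i+1}$ for all integers $r\ge0$;
\item $W_U$ is $(3/2,D)$-strongly thick of order at most $i$, for all large $D$; and
\item if $W$ is relatively hyperbolic, then $W_U$ lies in a peripheral subgroup.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $i$. For $i=0$ the set $U=A\times B$ is wide.

Suppose first that $A$ and $B$ are nonspherical. Given $(x_1,x_2)$ and $(y_1,y_2)$ of length $r$ in $W_A\times W_B$, prolong $x_1$ and $y_2$ geodesically to elements $x_1'$ and $y_2'$ of length $r$. The route
\[
(x_1,x_2),\quad(x_1',x_2),\quad(x_1',y_2'),\quad(y_1,y_2'),\quad(y_1,y_2)
\]
is $r$-avoidant and has length at most $6r$. Each asymptotic cone of $W_U$ is a product of two unbounded geodesic spaces, so has no cut-point. For (3), choose $a\in W_A$ and $b\in W_B$ of infinite order. By (P1) they lie in a common peripheral subgroup, which by (P2) contains their centralisers and so contains $W_U$.

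Otherwise $W_U$ has a normal subgroup $\Z^n$ of finite index with $n\ge2$. It is then quasi-isometric to Euclidean $n$-space, which gives (1) and (2). By (P1) some peripheral subgroup contains a $\Z^2\le\Z^n$, and by (P2) it contains first $\Z^n$ and then $W_U$.

Now let $U\in\Lambda_{i+1}\setminus\Psi$, with $\cT$ and $\cL$ as in Section~\ref{sec:defn}. The proposition holds for the members of $\cT$ by induction, and we may use one constant $c$ for all of them.

\smallskip
\emph{Proof of \textup{(1)}.}
Let $x,y\in W_U$ have length $r\ge1$. Apply Lemma~\ref{lem:chain} to a path of length $2r$ from $x$ to $y$ through $e$. We obtain cosets $L_1\ni x,\ L_2,\dots,L_m\ni y$ with $m\le(2r+1)|\cT|$. Suppose that $L_j$ and $L_{j+1}$ are linked at $g$. The graph $gW_A$ is infinite and connected, and $|g|\le r$, so it has a vertex $z$ with $|z|=r+1$. The step from $z\in L_j$ to $zt\in L_{j+1}$ has length at most $1$ and is $r$-avoidant.

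It remains to join two vertices of a single $L_j$ whose lengths lie between $r$ and $r+2$. Let $p$ be the gate of $e$ in $L_j$. Then $|p|\le r$, and $|w|=|p|+d(p,w)$ for $w\in L_j$. So the part of $L_j$ in $B(e,r)$ is exactly its ball of radius $r-|p|$ about $p$. At most two steps towards $p$ bring each of our vertices to the boundary of this ball. By induction they are therefore joined by an $r$-avoidant path of length at most $4+c(r-|p|)^{i+1}$. Altogether
\[
\delta_U(r)\le(2r+1)\,|\cT|\,(5+cr^{i+1}).
\]

\smallskip
\emph{Proof of \textup{(2)}.}
We check Definition~\ref{defn:thick} for $\cL$, with $C=3/2$ and $D\ge10|\cT|$. The first condition holds since the cosets are convex and cover the vertices. If $B(x,3C)$ meets $L$ and $L'$, then these cosets are joined by an edge path of length at most $9$ inside $B(x,10)$. Lemma~\ref{lem:chain} gives a sequence of at most $10|\cT|$ cosets. Let $L_j$ and $L_{j+1}$ be linked at $g$, and put $Z=\cN_C(L_j)\cap\cN_C(L_{j+1})$. Then $Z$ contains $gW_A$ and $gt$, so it is unbounded and meets $B(x,10)$.

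To see that $Z$ is $1$-path connected, note that each of its points is within $1/2$ of a vertex $z$ at distance at most $1$ from both cosets. The Cayley graph is bipartite, so one of $g$ and $gt$ lies on a geodesic from $z$ to the other. Follow this geodesic from $z$ to the nearer of the two. We are moving towards both $g\in L_j$ and $gt\in L_{j+1}$, so a wall which separates us from either coset already separated $z$ from it. The distances to the two cosets thus stay at most $1$, and every vertex we pass lies in $Z$.

\smallskip
\emph{Proof of \textup{(3)}.}
Each $W_T$ with $T\in\cT$ lies in a peripheral subgroup. Since $\cT$ is connected, (P2) shows that this is the same subgroup $P$ for all $T$. By Lemma~\ref{lem:family}, every $s\in U$ either lies in $P$ or centralises an infinite subgroup of $P$. Hence $W_U\le P$ by (P2).
\end{proof}

\begin{remark}\label{rem:slabs}
The induction for thickness in Section~4.3 of the arXiv version of~\cite{DNST} uses the cosets of all members of $\cC$. A slab generates a hyperbolic group, however, so the inductive hypothesis does not apply to it. Nor can slabs be ignored, by~\cite[Example~4.12]{DNST}. In our argument they serve only to link parallel cosets. Levcovitz similarly omits strips from his families of cosets in~\cite[Section~3]{Lev19}.
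\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Suppose that $h$ is finite. Then $\Omega\ne\varnothing$, so $S\in\Lambda_h\setminus\Psi$ by Lemma~\ref{lem:level0}(2). Proposition~\ref{prop:induction} with $U=S$ gives part~(3) of the theorem, including linear divergence when $h=0$. It also shows that $W$ is not relatively hyperbolic, because peripheral subgroups are proper.

Suppose next that $h\ne0$, so that $S$ is not wide. Then $S$ has exactly one nonspherical irreducible factor, and this factor is not affine of cardinality $\ge3$. It is not of type $\widetilde A_1$ either, since $W$ is $1$-ended. It generates a subgroup of finite index, so the divergence of $W$ is $\succeq r^2$ by Theorem~\ref{thm:quadratic}. Together with part~(3), this proves parts~(1) and~(2).

Suppose finally that $h=\infty$. If $\Omega=\varnothing$, then Theorem~\ref{thm:caprace} applies to the empty family. Otherwise every $\Lambda_i$ consists of proper subsets of $S$. We have $|\Lambda_{i+1}|<|\Lambda_i|$ whenever two distinct members of $\Lambda_i$ overlap, so some $\Lambda_i$ satisfies (RH2). Each member of $\Lambda_0$ lies in a member of this $\Lambda_i$, which gives (RH1). For (RH3), let $J\subseteq T\in\Lambda_i$ with $J$ nonspherical and $J^\perp\ne\varnothing$, and choose a minimal nonspherical $A\subseteq J$. By Lemma~\ref{lem:level0}(3), some member of $\Lambda_i$ contains $A\times A^\perp$. This member overlaps $T$, so it equals $T$, and $J^\perp\subseteq A^\perp\subseteq T$. Thus $W$ is relatively hyperbolic by Theorem~\ref{thm:caprace}, which completes part~(4).\qed

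\section{The first Betti number}\label{sec:betti}

We show that some wide subset of product type omits at least $h$ generators, and then read off the minor from its maximality. The first step uses an observation from the proof of~\cite[Lemma~6.1]{DNST}.

\begin{proof}[Proof of Theorem~\ref{thm:betti}]
We may assume that $h\ge1$. For $i\ge1$, call a member of $\Lambda_i$ \emph{new} if it lies in no member of $\Lambda_{i-1}$. Let $U\in\Lambda_{i+1}$ be new, with $i\ge1$, and let $\cC$ be a component of $\Lambda_i$ with union $U$. Then $\cC$ has a new member. Indeed, otherwise we could enlarge each member of $\cC$ to a member of $\Lambda_{i-1}$. These enlargements would lie in a single component, whose union is a member of $\Lambda_i$ containing $U$.

Since $S\in\Lambda_h$ is new, we obtain $S=T_h\supsetneq\dots\supsetneq T_1$ with each $T_i\in\Lambda_i$ new. A component of $\Lambda_0$ with union $T_1$ has at least two members. By Lemma~\ref{lem:level0}(1), one of them, say $T_0\subsetneq T_1$, is of product type. In particular $|S\setminus T_0|\ge h$.

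The Dynkin diagram of $T_0$ has two distinct nonspherical components $A$ and $B$. Every $s\in S\setminus T_0$ is adjacent in $\Delta$ to a vertex of $A$, for otherwise $A\times\bigl((T_0\setminus A)\cup\{s\}\bigr)$ would contradict the maximality of $T_0$. The same holds for $B$. Contracting each of $A$ and $B$ to a point now exhibits $K_{2,h}$ as a minor of $\Delta$. Passing to a minor does not increase the first Betti number, so $\betti\Delta\ge\betti{K_{2,h}}=h-1$.
\end{proof}

\end{document}
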